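\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}
\newcommand{\en}[1]{\langle #1\rangle}

\title{\Large\bf Relative positions of limit cycles of planar polynomial vector fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an asymptotic answer to the question on the relative position of limit cycles in Hilbert's 16th problem. Limit cycles are grouped in nests, and we ask which arrangements of nests occur in degree $n$. An index count excludes those with more than $n(n+1)/2$ innermost nests. We prove that asymptotically there is no other restriction: every arrangement with at most $(1/2-o(1))n^2$ innermost nests occurs. Thus the minimal degree of each arrangement with $r$ innermost nests is $(1+o(1))\sqrt{2r}$, whatever its shape. We also prove that every configuration of at most $(1/2-o(1))n^2$ cycles is exactly the set of periodic orbits of a vector field of degree at most $n$, and the constant $1/2$ is again optimal. All the limit cycles constructed are hyperbolic.
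\end{abstract}

\section{Introduction and statement of the main results}

Let $\mathcal X_n$ be the set of real polynomial vector fields of degree at most $n$ on $\mathbb R^2$. A {\it configuration} is a finite nonempty set of disjoint simple closed curves, called {\it cycles}, considered up to homeomorphisms of the plane. We say that $X\in\mathcal X_n$ {\it realizes} a configuration if the periodic orbits of $X$ are all hyperbolic and together form this configuration. The second part of Hilbert's 16th problem \cite{Hi,Il02} asks for the number and for the relative position of the limit cycles of the vector fields in $\mathcal X_n$.

The question on the number has advanced quickly. The lower bound of order $n^2\log n$ in \cite{CL,IS} was improved in \cite{QS,LQS}, Lundberg \cite{Lu} obtained a single nest with $cn^4$ limit cycles, and a finite upper bound for each $n$ is announced in \cite{OA}. Concerning the position, it is known that every configuration occurs in some degree. Llibre and Rodr\'iguez \cite{LR} obtained a configuration of $N$ cycles in degree at most $2(N+r)-1$, where $r$ is the number of {\it primary} cycles, those enclosing no other cycle. Christopher's theorem \cite{Ch}, applied to $N$ circles, gives degree $2N$. Periods, multiplicities and stabilities are prescribed in \cite{MP}, and Li\'enard equations are treated in \cite{CDP}. These results do not say what is possible in a given degree, as recently noted in \cite{CaL}; see also \cite{GGM}.

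The two questions can be separated as follows, in the spirit of Fedorov's classification modulo limit cycles \cite{Fe}. Two cycles belong to the same {\it nest} if the closed discs they bound contain the same primary cycles. Keeping one cycle from each nest gives a configuration which we call the {\it arrangement} of the nests. It records their relative position and forgets how many cycles each of them has. Our first goal is to decide which arrangements occur in degree $n$.

\begin{thm}\label{T1}
For every $\delta>0$ there is $n_0$ such that, for $n\ge n_0$, every arrangement with at most $(\frac12-\delta)n^2$ primary cycles is the arrangement of a configuration realized in $\mathcal X_n$. No arrangement with more than $n(n+1)/2$ primary cycles occurs in $\mathcal X_n$. Hence the minimal degree of an arrangement with $r$ primary cycles is
$$(1+o(1))\sqrt{2r}\qquad (r\to\infty),$$
uniformly over all such arrangements.
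\end{thm}

Theorem~\ref{T1} is proved in Section 3. Its second assertion follows from the classical index bound \cite{Kh}, and the new part is the first one. An arrangement with $r$ primary cycles has at most $2r-1$ cycles, and this value is attained. Therefore the maximal number of nests in degree $n$ is $(1+o(1))n^2$. The situation differs from that of algebraic curves of degree $n$, where B\'ezout's theorem already forbids a chain of more than $n/2$ ovals.

Our second goal is to prescribe the number of cycles in each nest as well. Let $D(N)$ be the least $n$ such that every configuration of $N$ cycles is realized in $\mathcal X_n$.

\begin{thm}\label{T2}
For every $N\ge1$,
$$\frac{\sqrt{8N+1}-1}{2}\le D(N)\le 2\lceil\sqrt N\,\rceil+1 .$$
Moreover, $D(N)=(1+o(1))\sqrt{2N}$ as $N\to\infty$.
\end{thm}

Theorem~\ref{T2} is also proved in Section 3, where we show by an example that nothing similar holds if the orientations of the cycles are prescribed. We do not estimate the terms $o(1)$, and the exact classification in a fixed degree remains open.

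We prescribe the roots of a closing condition, as do Li and Chen \cite[Section 5]{LC}. They use a Hamiltonian on each side of a switching line, so that the condition for an orbit to close becomes an explicit equation. Placing its roots in a thin layer, they obtain exactly the desired limit cycles. They also create a cycle by first fixing the stability of a degenerate invariant set and then breaking it with a much smaller perturbation. We work with the roughly $n^2/2$ cells of a Chebyshev curve. In a thin layer around this curve the closing condition becomes piecewise affine, with one free constant for each cell and one free breakpoint for each node. The main difficulty is that almost every cell must be used, whatever the configuration.

Several ingredients are borrowed from elsewhere. Ilyashenko \cite{Il69} prescribed quadratically many limit cycles on the ovals of a Hamiltonian, and Chebyshev grids are used to count limit cycles in \cite{EKM,QS}. The independent smoothing of nodes goes back to Brusotti \cite{Br}, and bifurcations from a loop at a weak saddle are classical \cite{Ro}.

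Section 2 collects the tools. In Section 3 we introduce a finite model and derive both theorems from two propositions about it. These are proved in Sections 4 and 5.

\section{Preliminaries}

\subsection{Forests}
A configuration is determined by the rooted forest of its cycles ordered by inclusion. The leaves are the primary cycles. We write $F+G$ for a disjoint union and $\en F$ for the tree obtained by enclosing $F$ in a new cycle. Arrangements correspond to {\it reduced} forests, in which no node has exactly one child.

\subsection{Periodic orbits of near-Hamiltonian vector fields}
Let $H$ be a polynomial which tends to $+\infty$ at infinity and has only non-degenerate critical points. Put $X_H=(-H_y,H_x)$. The periodic orbits of $X_H$, called {\it ovals}, form finitely many families parametrized by $h=H$. For a polynomial vector field $Y$ and an oval $\gamma$ define the {\it flux}
$$I(\gamma)=\iint_{\Int\gamma}\dv Y\,dx\,dy .$$

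\begin{lm}\label{count}
Assume that the saddles of $H$ have distinct values and that
\begin{itemize}
\item[\rm(i)] $Y\cdot\nabla H>0$ outside a compact set, and $\dv Y\ne0$ at the extrema of $H$;
\item[\rm(ii)] on each family $I$ has only simple zeros, and its limit at any end containing a saddle is not zero.
\end{itemize}
Then, for small $\varepsilon>0$, the field $X_H+\varepsilon Y$ has one hyperbolic limit cycle near each oval with $I=0$, and no other periodic orbit.
\end{lm}

\begin{proof}
Near an oval the displacement function is $\varepsilon(\pm I+O(\varepsilon))$ in the $\mathcal C^1$ sense, by the Poincar\'e--Pontryagin formula \cite{CLT}. This determines the periodic orbits passing near any given oval. Suppose that there are other periodic orbits $\gamma_j$ for a sequence $\varepsilon_j\to0$. At a maximum of $H$ on $\gamma_j$ we have $Y\cdot\nabla H=0$, so the $\gamma_j$ stay in a fixed compact set. A subsequence has a connected Hausdorff limit which meets no oval. This limit is not an extremum, by (i) and Bendixson's criterion. Hence it lies in the union $L$ of a saddle and its two loops.

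Along a further subsequence, $\Int\gamma_j$ converges in measure to a union $U$ of bounded components of $\mathbb R^2\setminus L$. It is not empty, because $\gamma_j$ encloses an equilibrium of index $1$, which is close to an extremum. The three possibilities for $U$ are the limits of the interiors of the three families ending at $L$. The integral of $\dv Y$ over $\Int\gamma_j$ is zero, and then so is its integral over $U$. This contradicts (ii).
\end{proof}

\subsection{The Chebyshev grid}
Let $\nu=2k$ and $H_0=T_\nu(x)+T_\nu(y)$, where $T_\nu(\cos\theta)=\cos\nu\theta$. In the coordinates $x=\cos\theta$, $y=\cos\varphi$ the critical points are $(a\pi/\nu,b\pi/\nu)$, $1\le a,b\le\nu-1$. They are minima if $a,b$ are odd, maxima if $a,b$ are even, and saddles of value $0$ otherwise. The bounded components of $\{H_0\ne0\}$, called {\it cells}, are the sets
$$|\theta-a\pi/\nu|+|\varphi-b\pi/\nu|<\pi/\nu$$
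around the extrema. Let $\Gamma$ be the $k\times k$ square grid whose vertices are the minima. We identify its edges with the saddles, its vertices with the cells where $H_0<0$, and its unit squares with the cells where $H_0>0$.

\begin{lm}\label{interp}
A polynomial of degree at most $\nu-2$ can be chosen with arbitrary values at the saddles. Another one can be chosen with arbitrary integrals over the cells.
\end{lm}

\begin{proof}
The functions $\phi_{ij}=\sin i\theta\sin j\varphi$, $1\le i,j\le\nu-1$, form a basis of the functions on the critical points. At these points $\phi_{\nu-i,\nu-j}=(-1)^{a+b}\phi_{ij}$. So the $\phi_{ij}$ with $i+j\le\nu$ span the functions on the saddles, and also those on the extrema. The quotient $u_{ij}=\phi_{ij}/(\sin\theta\sin\varphi)$ is a polynomial in $x,y$ of degree $i+j-2$. This gives the first assertion. The integral of $u_{ij}\,dx\,dy$ over a cell is the value of $\phi_{ij}$ at its center multiplied by
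$$\iint_{|s|+|t|<\pi/\nu}\cos is\cos jt\,ds\,dt
=\frac12\int_{-\pi/\nu}^{\pi/\nu}\cos\frac{(i+j)s}2\,ds\int_{-\pi/\nu}^{\pi/\nu}\cos\frac{(i-j)t}2\,dt>0 .$$
This gives the second one.
\end{proof}

By the implicit function theorem, for any small numbers $h_e$ there is a polynomial $H=H_0+Q$ whose saddle near $e$ has the value $h_e$. Here $\deg Q\le\nu-2$, and $Q$ depends analytically on $(h_e)$ and vanishes with it. By B\'ezout's theorem $H$ has no new critical points.

We shall also use the vector field
$$V=\big((1-x^2)T_\nu'(x),\,-(1-y^2)T_\nu'(y)\big).$$
It satisfies $V\cdot\nabla H_0=\nu^2(T_\nu(y)-T_\nu(x))H_0$. Hence, for any polynomial $q$, the integral of $\dv(qV)$ over each cell is zero. By Chebyshev's differential equation, the value of $\dv(qV)$ at a saddle $e$ is
\begin{equation}\label{sigma}
\sigma(e)=\begin{cases}-2\nu^2q(e)&\text{if the edge $e$ is horizontal},\\ \phantom{-}2\nu^2q(e)&\text{if it is vertical}.\end{cases}
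\end{equation}
We call $e$ {\it negative} if $\sigma(e)<0$ and {\it positive} if $\sigma(e)>0$.

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}

Fix $k\ge1$, an integer $d\ge0$ and a polynomial $q$ of degree at most $2d$. Put
$$Z=(1+x^2+y^2)^d\,(x,y),\qquad A(z)=\iint_z\dv Z\,dx\,dy$$
for each cell $z$. Note that $\dv Z\ge2$, so $A(z)>0$.

Assign a real {\it level} $\xi_e$ to each edge and a real {\it weight} $w(z)$ to each cell. If $\xi$ is not a level, let $\Gamma_\xi$ consist of all vertices and of the edges with $\xi_e<\xi$. A {\it contour} is a boundary curve of a thin neighborhood of $\Gamma_\xi$. It is {\it black} if the neighborhood lies on its inner side, and {\it white} otherwise. We identify a contour with the set $S$ of cells whose centers it encloses. It persists for $\xi$ in a maximal open interval, its {\it life}. Its {\it closing function} is the increasing affine function
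$$J_S(\xi)=A(S)\xi-w(S),\qquad A(S)=\sum_{z\in S}A(z),\quad w(S)=\sum_{z\in S}w(z).$$

\begin{df}\label{scheme}
The levels and weights form a {\rm scheme} if the levels are distinct and no $J_S$ vanishes at an end of the life of $S$, apart from exceptions of the following two kinds.
\begin{itemize}
\item[\rm(1)] A {\rm doubled contour} is a black contour whose life begins at the level of a negative edge and whose closing function vanishes there.
\item[\rm(2)] A {\rm block} consists of disjoint contours $S_1,\dots,S_p$ of one color, $p\ge2$, called its {\rm members}, and of $p-1$ edges with a common level $\xi$. The $i$-th edge merges $S_i$ with $S_{i+1}$ when the level crosses $\xi$, upwards in the black case and downwards in the white case. All $J_{S_i}$ vanish at $\xi$, and hence so does the closing function of their union. The edges are negative in the black case and positive in the white case. A block is supplied with a reduced plane tree whose leaves are $S_1,\dots,S_p$ in this order.
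\end{itemize}
We require the indicator functions of all doubled contours and members to be linearly independent.
\end{df}

We {\it mark} every contour whose closing function vanishes inside its life. We mark every doubled contour twice. For each node of the tree of a block, leaves included, we mark the union of the members descending from it. The marked sets, ordered by inclusion, form the {\it forest of the scheme}. A set marked twice counts as two nested cycles.

\begin{prop}\label{P1}
Let $F$ be the forest of a scheme, and let $n=2k+2d+1$.
\begin{itemize}
\item[\rm(I)] If there are no blocks, then $F$ is realized in $\mathcal X_n$.
\item[\rm(II)] If there are no doubled contours and $F$ is reduced, then $F$ is the arrangement of a configuration realized in $\mathcal X_n$.
\end{itemize}
\end{prop}

\begin{prop}\label{P2}
For every $\delta\in(0,1)$ there are $d$ and $k_0$ such that the following holds for $k\ge k_0$, with $q$ depending on the forest.
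\begin{itemize}
\item[\rm(I)] Every nonempty forest with at most $(2-\delta)k^2$ nodes is the forest of a scheme without blocks.
\item[\rm(II)] Every nonempty reduced forest with at most $(2-\delta)k^2$ leaves is the forest of a scheme without doubled contours.
\end{itemize}
For forests with at most $k^2$ nodes, {\rm(I)} holds for every $k\ge1$ with $d=0$ and $q=0$.
\end{prop}

We postpone the proofs of these propositions and first draw the consequences.

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
We may assume $\delta<1/2$. Take $d$ from Proposition~\ref{P2} and put $k=\lfloor(n-1)/2\rfloor-d$. For large $n$ we have $k\ge k_0$ and $(2-\delta)k^2\ge(\frac12-\delta)n^2$. The first assertion follows from parts (II) of the two propositions.

Conversely, suppose that $X\in\mathcal X_n$ has $r$ periodic orbits bounding disjoint discs. Add a small generic constant vector to $X$. The equilibria become non-degenerate and the index along each of the $r$ curves remains $1$. Let $m_\pm$ be the number of equilibria of index $\pm1$. Then $m_+\ge r$, and $m_++m_-\le n^2$ by B\'ezout's theorem. On a large circle the field is a trigonometric polynomial of degree at most $n$, so its winding number $m_+-m_-$ is at most $n$. Thus $r\le n(n+1)/2$. The last assertion follows from the first two.
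\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
The lower bound is the inequality just proved, applied to $N$ primary cycles. The explicit upper bound follows from the last sentence of Proposition~\ref{P2} with $k=\lceil\sqrt N\,\rceil$ and from Proposition~\ref{P1}. The asymptotic upper bound follows from parts (I), with $k$ chosen as in the preceding proof.
\end{proof}

The next example shows that the orientations must be left free.

\begin{prop}
If $X\in\mathcal X_n$ has $N$ nested periodic orbits with alternating orientations, then $n\ge2N-1$.
\end{prop}

\begin{proof}
Take a line transversal to these orbits through a point inside the smallest one. On both rays from this point, mark the first intersection with each orbit. The component of $X$ normal to the line has alternating signs at these $2N$ points.
\end{proof}

\section{Proof of Proposition~\ref{P1}}

The scheme is fixed, and $\eta>0$ is a parameter tending to $0$. The proof has five steps.

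\medskip
{\it Step 1. The vector field.} Take $H=H_0+Q$ with saddle values $h_e=\eta\xi_e+O(\eta^2)$, and take weights $w'=w+o(1)$. Both will be specified later, and the estimates below are uniform in these choices. By Lemma~\ref{interp} there is a polynomial $g$ of degree at most $\nu-2$, linear in $w'$, whose integral over each cell $z$ is $w'(z)$. Put $W=(\int_0^xg\,dx,0)$ and
$$Y=HZ+\sqrt\eta\,qV-\eta W .$$
Then $X_H+\varepsilon Y\in\mathcal X_n$. For large $\rho=(x^2+y^2)^{1/2}$, the first term contributes at least $c\rho^{2\nu+2d}$ to $Y\cdot\nabla H$, and the others contribute $O(\sqrt\eta\,\rho^{2\nu+2d})$. At the extrema $\dv Y=\pm2\dv Z+O(\sqrt\eta)$. So condition (i) of Lemma~\ref{count} holds, with a compact set independent of $\eta$.

\medskip
{\it Step 2. The flux.} For an oval $\gamma$ of level $h$,
\begin{equation}\label{flux}
I(\gamma)=h\iint_{\Int\gamma}\dv Z+\sqrt\eta\iint_{\Int\gamma}\dv(qV)-\eta\iint_{\Int\gamma}g .
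\end{equation}
By Step 1 we need only consider bounded $h$. For small regular values $h$, the Morse lemma at the saddles shows that $\{H\le h\}$ is a thickening of the subgraph formed by all vertices and the edges with $h_e<h$. Thus ovals correspond to contours. If $S$ is the set of cells whose extrema lie inside $\gamma$, then $\Int\gamma$ differs from their union by a subset of $\{|H_0|\le|h|+C\eta\}$. The area of $\{|H_0|\le t\}$ is $O(t\log(1/t))$.

If $|h|\ge\eta^{1/4}$, the first integrand in \eqref{flux} dominates pointwise. If $\eta\le|h|\le\eta^{1/4}$, the first term has modulus at least $c|h|$, the second is $O(\sqrt\eta\,|h|\log(1/\eta))$, and the third is $O(\eta)$. Hence $I\ne0$ for $|h|\ge\Lambda\eta$, where $\Lambda$ is a large constant. We take $\Lambda$ larger than the moduli of all levels and all zeros of closing functions. For $|h|\le\Lambda\eta$ the same estimates give
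\begin{equation}\label{model}
I=\eta\big(J_S(h/\eta)+o(1)\big).
\end{equation}

Consider the limits of $I/\eta$ at the exceptional ends of the doubled contours and of the members. They are affine functions of $w'$, whose coefficients tend to those of $A(S)\xi-w'(S)$. By the independence in Definition~\ref{scheme}, we can choose $w'=w+o(1)$, continuously in $(h_e)$, so that all these limits vanish. We call this choice {\it balanced}. For small $\mu>0$, a further change of $w'$ of size $O(\mu)$ makes the limits equal to $\pm\mu$, with any prescribed signs.

\medskip
{\it Step 3. Derivatives of the flux.} Let $|h|\le\Lambda\eta$, and let $dt$ be the time element of $X_H$. For $f$ in a bounded set of polynomials of bounded degree,
\begin{equation}\label{logs}
\oint_\gamma f\,dt=\psi(h)+\sum_ea_e(h)\log\frac1{|h-h_e|}.
\end{equation}
The sum runs over the saddles near which $\gamma$ passes, and $\psi$, $a_e$ have uniformly bounded $\mathcal C^1$ norms. Moreover, $a_e(h_e)$ is the value of $f$ at the saddle times $\kappa_e+o(1)$, with $\kappa_e>0$. To see this, use analytic Morse coordinates $H=h_e+uv$ depending on the parameters, in which $dt$ is a positive analytic multiple of $|du/u|$, and integrate term by term. The monomials $(uv)^i$ produce the logarithm. The other monomials and the arcs away from the saddles produce analytic functions of $h$.

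On a black oval $I'(h)=\oint\dv Y\,dt$ and $\oint Z\cdot\nabla H\,dt=\iint_{\Int\gamma}\dv Z$. On a white oval both identities have the opposite sign. Applying \eqref{logs} to the remaining terms $h\dv Z+\sqrt\eta\dv(qV)-\eta g$ of $\dv Y$, we obtain
\begin{equation}\label{first}
I'(h)=A(S)+o(1)\pm\sqrt\eta\sum_e\big(\kappa_e\sigma(e)+o(1)\big)\log\frac1{|h-h_e|},
\end{equation}
with the upper sign for black ovals. In particular, $I'>0$ if $h$ is at distance at least $\eta^2$ from all $h_e$. Applying \eqref{logs} to $\dv Y$ and differentiating, we get for black ovals
\begin{equation}\label{second}
I''(h)=-\sqrt\eta\sum_e\frac{\kappa_e\sigma(e)+o(1)}{h-h_e}+O\Big(1+\sum_e\log\frac1{|h-h_e|}\Big).
\end{equation}

Now take a contour whose closing function does not vanish at the ends of its life. By \eqref{model} and \eqref{first}, the flux on its family is nonzero at the saddle ends. It has exactly one zero, which is simple, if the contour is marked, and no zero otherwise.

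\medskip
{\it Step 4. Proof of {\rm(I)}.} Take $h_e=\eta\xi_e$ and balanced weights. Consider a doubled contour born at the edge $e$, and put $t=h-h_e$. Since $\sigma(e)<0$, formula \eqref{second} gives
$$I''\ge c\sqrt\eta/t-C/\sqrt\eta-C\log(1/t)>0\qquad\text{for }0<t\le\eta^2,$$
and \eqref{first} gives $I'\to-\infty$ as $t\to0$. For $t\ge\eta^2$ we have $I'>0$, except possibly within $\eta^2$ of the other end, where $I>0$ by \eqref{model}. So $I$ starts at $0$, decreases to a negative minimum and then increases to positive values.

Fix $\eta$ and change $w'$ so that all these initial values become $\eta\mu>0$. For small $\mu$ the minima remain negative and the estimates on $I'$ and $I''$ still hold. Hence each doubled contour has exactly two zeros, both simple. Lemma~\ref{count} now proves (I), because ovals are nested exactly when their sets of cells are.

\medskip
{\it Step 5. Proof of {\rm(II)}.} All blocks are treated simultaneously. We describe a black one. A white one is reduced to this case by replacing $(H,Y)$ with $(-H,-Y)$ in the argument.

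Attach the $i$-th edge of the block to the lowest common ancestor of $S_i$ and $S_{i+1}$ in its tree. All edges attached to an inner node $v$ receive the same saddle value $h_v$. At the root put $h_v=\eta\xi$. For any other inner node $v$, with parent $v^+$, put
$$h_v=h_{v^+}-L_v,\qquad e^{-1/\eta}\le L_v\le\eta^2 .$$
For $h_v<h<h_{v^+}$ there is then an oval enclosing exactly the members descending from $v$. Denote its flux by $I_v(h)$. For each $L=(L_v)$ take balanced weights, and define the continuous functions
$$M_v(L)=\frac{I_v(h_{v^+})-I_v(h_v)}{L_v}.$$

If $L_v=\eta^2$, the mean of each logarithm in \eqref{first} over $(h_v,h_{v^+})$ is $O(\log(1/\eta))$. Thus $M_v=A(S)+o(1)>0$. Suppose instead that $L_v=e^{-1/\eta}$. The saddles outside the block contribute $o(1)$ to \eqref{first}. Those in the block contribute negative terms, and one attached to $v$ contributes at most $-c/\sqrt\eta$. Thus $M_v<0$. Both inequalities hold for all values of the other coordinates of $L$.

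The Poincar\'e--Miranda theorem \cite{Ku} says that a continuous map from an $m$-dimensional box to $\mathbb R^m$ has a zero if each component has opposite signs on the corresponding pair of faces. So we can fix $L$ with all $M_v=0$.

The initial flux of an inner node is the sum of the final fluxes of its children. By induction from the members, all these fluxes vanish. By \eqref{first}, $I'\to-\infty$ at each of these ends. Hence $I<0$ just after such an initial end and $I>0$ just before such a final end. So $I$ changes sign on the family of every inner node other than the root. It also changes sign on the families of the members and of the root, since \eqref{model} supplies the missing sign.

It remains to remove the degeneracies, with $\eta$ fixed and small. Change $w'$ so that the final fluxes of the members become $\eta\mu>0$. Each difference $I_v(h_{v^+})-I_v(h_v)$ changes by $o(\eta\mu)$, because the region swept by the family has area $o(1)$. So all the end fluxes considered above become positive, while the sign changes persist for small $\mu$. Next move the $h_e$ by much smaller amounts to make them distinct. This creates short families enclosing several children of one node. Their fluxes are close to sums of positive numbers and have no zeros. Finally, add $\mu'(x,0)$ to $Y$, where $-\mu'$ is a very small regular value of $I(\gamma)/{\rm area}(\Int\gamma)$ on all families. Then every zero is simple.

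Now Lemma~\ref{count} applies. Every periodic orbit encloses exactly a marked set, and every marked set is obtained in this way. Since $F$ is reduced, it is the arrangement of these orbits. \qed

\section{Proof of Proposition~\ref{P2}}

We prove (I) and (II) together. The {\it size} $|F|$ is the number of nodes in case (I) and the number of leaves in case (II). In case (II) all forests are reduced.

Schemes are built by assigning levels and weights successively. A {\it cluster} is a connected subgraph, all of whose bounded faces are unit squares, for which these data have been assigned. It {\it carries} $G$ if its contours satisfy Definition~\ref{scheme} and give the forest $G$ when the life of the outer contour is extended to $+\infty$. A {\it corridor} is a sequence of unused squares in which consecutive squares share an unused edge. An edge {\it closes} a square or a corridor if adding it to the cluster makes that square or corridor a new bounded face.

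\begin{lm}\label{ops}
Let $C$ be a cluster carrying $G$, and let $E$ be a nonempty forest.
\begin{itemize}
\item[\rm(a)] An unused vertex can be made a cluster carrying $\en\emptyset$.
\item[\rm(b)] Joining $C$ by an edge to a cluster carrying $E$, we can obtain $G+E$.
\item[\rm(c)] Joining $C$ to an unused vertex, we can obtain $G$ or $\en G$. If the edge is negative, we can also obtain $\en{\en G}$, by a doubled contour.
\item[\rm(d)] Suppose that $C$ has just been obtained by {\rm(a)} or by the second option of {\rm(c)}. Attach a path of $\ell\ge1$ unused vertices by $\ell$ negative edges. By a block we can obtain any reduced tree with $\ell+1$ leaves, with one chosen leaf replaced by $G$.
\item[\rm(e)] Closing an unused square, we can obtain $G$.
\item[\rm(f)] A path of $|E|$ unused vertices, with negative edges in case {\rm(II)}, can be made a cluster carrying $E$.
\item[\rm(g)] Closing a corridor of $|E|$ squares, with positive inner edges in case {\rm(II)}, we can obtain $G+E$ or $\en{G+E}$.
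\end{itemize}
\end{lm}

\begin{proof}
In (a), place the zero of the closing function above all levels and zeros chosen so far. In (b), (c), (e) and (g), give the new edge a level $\xi$ above all of these. The outer closing function of each cluster is then positive at $\xi$. Let $a>0$ be its value for $C$. Closing functions add under unions, which proves (b).

In (c), choose the weight so that the closing function of the vertex takes the value $-a/2$, $-2a$ or $-a$ at $\xi$. The vertex is not marked, and the new outer closing function starts at $a/2$, $-a$ or $0$. These are the three options.

In (d), give the new edges the level at which the outer closing function of $C$ vanishes. Make the closing functions of the new vertices vanish there too, and draw the tree with the chosen leaf first.

In (e), make the closing function of the square positive at $\xi$. It is then positive throughout its life $(\xi,+\infty)$.

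Assertion (f) follows by induction from (a), (b), (c) in case (I), and from (a), (b), (d) in case (II). No doubled contour is used.

For (g), apply (f) to an abstract path whose vertices are the squares of the corridor, with their numbers $A(z)$ and with the signs of the inner edges reversed. This gives levels $\tilde\xi_e$ and closing functions $\tilde J$. Take $\tau$ above all these levels and zeros. For $\lambda>0$ define the data of the corridor by
$$\xi_e=\xi+\lambda(\tau-\tilde\xi_e),\qquad J_z\big(\xi+\lambda(\tau-u)\big)=-\lambda\tilde J_z(u).$$
Its white contours are the mirror images of the black contours of the path, so they give $E$. At $\xi$ the new outer closing function equals $a-\lambda\sum_z\tilde J_z(\tau)$. This is positive for small $\lambda$ and negative for large $\lambda$, which gives the two options.

Finally, each doubled contour or member contains a cell that lies in none of those constructed before it. This ensures the linear independence.
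\end{proof}

In these operations a path of unused vertices may be {\it grouped} and treated as a single vertex. We distribute its weight proportionally to $A$ and, at the end of the construction, give its inner edges distinct levels below all other levels and zeros. The additional contours have negative closing functions and are not marked. In the same way a corridor may be grouped into a single square, with very high inner levels.

A {\it rectangle} is a rectangular subgrid of $\Gamma$. A vertex of a path in $\Gamma$ is {\it regular} if the path goes straight through it, the two edges of the path at it are negative, and the other edges at it are positive. The next lemma is the main combinatorial step.

\begin{lm}\label{pack}
For every $\alpha>1/2$ there is $K\ge2$ with the following property. Let $B\ge k$ be an integer, $F$ a nonempty forest, and $R$ a rectangle with at least $\alpha|F|+KB$ vertices. Then there are disjoint paths in $R$, independent of $d$ and $q$, whose ends and corners lie on at most $K$ straight lines, such that $R$ can be made a cluster carrying $F$ whenever at most $B$ vertices of these paths are not regular.
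\end{lm}

\begin{proof}
For $\alpha=1$ take $K=2$ and the path running through the rows of $R$ in alternating directions. Group its vertices along the edges which are not negative. There are at most $B$ such edges. Apply (f), absorb the remaining vertices by the first option of (c), and close the squares one at a time by (e).

Assume the assertion for $\alpha=\frac12+2\delta$, where $0<\delta\le\frac14$. We prove it for $\alpha-\delta^2$. This suffices, since the iterates tend to $\frac12$. Put $s=|F|$. We may assume $\delta^2s\ge1$, because bounded $s$ is covered by the case $\alpha=1$ with a larger $K$.

\medskip
{\it Step 1. Taking the forest apart.} Start with $G=F$ and a counter $t=0$. Whenever $G$ is not a tree, write $G=G_1+G_2$ with $0<|G_2|\le|G_1|$.

In the first stage, repeat the following as long as $|G|>(1-\delta)s$.
\begin{itemize}
\item If $G$ is not a tree, remove $G_2$, call it {\it white}, and add $|G_2|$ to $t$.
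\item If $G$ is a tree in case (II), remove its root.
\item If $G=\en{\en{G'}}$ in case (I), remove the two outer cycles, and call them a {\it pair}. If $G$ is any other tree in case (I), remove its root, call it {\it black}, and subtract $1$ from $t$.
\end{itemize}
Within this stage a black root can only be followed by a white forest, so $t\ge-1$ throughout. Before the last step $t<\delta s$. Hence at the end $t\le\delta s+|G|$.

In the second stage, repeat the following as long as $t>0$ and $|G|>\delta^2s$.
\begin{itemize}
\item If $G$ is a tree, remove its root and call it black. In case (I) subtract $1$ from $t$.
\item If $G$ is not a tree and $|G_2|\le t$, remove $G_2$, call it black, and subtract $|G_2|$ from $t$.
\item If $G$ is not a tree and $|G_2|>t$, remove $G_1$ and call it {\it postponed}.
\end{itemize}
The final $G$ is nonempty, and we postpone it too. Denote the postponed forests by $F_1,\dots,F_p$, in reverse order. The last rule at least halves $|G|$, so $p\le2+\log_2\delta^{-2}$.

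Let $\omega$ and $\beta$ be the total decreases of size due to the white and the black steps, and let $\Delta$ be the number of pairs. From now on $t$ is the final value of the counter. Then
$$t=\omega-\beta,\qquad m:=s-\sum_i|F_i|=\omega+\beta+2\Delta\ge\delta s .$$
If $t\le|F_1|$, the stopping rule gives $|t|\le\delta^2s$. Suppose that $t>|F_1|$. In the second stage the first two rules preserve the difference between the counter and $|G|$, and the last rule makes it negative. So the last rule was never used. Then $|F_1|\le\delta^2s$, $m\ge(1-\delta^2)s$ and $t\le(\delta+\delta^2)s$. In both cases $2\delta m-|t|/2\ge\delta^2s$, that is,
\begin{equation}\label{gain}
\alpha\sum_i|F_i|+\frac{m+|t|}2\le(\alpha-\delta^2)s .
\end{equation}

\medskip
{\it Step 2. A spiral.} Let $R_0$ be a rectangle with at least two rows and two columns. Enlarge it by adding a column on the right, a row on top, a column on the left, a row at the bottom, and so on cyclically. Traversed counterclockwise, the new vertices form a path $v_1,v_2,\dots$ attached to a corner $v_0$ of $R_0$. Its corners lie on four diagonal lines.

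Every $v_i$ which is not the first of its added row or column has one more edge to an earlier vertex. We call it a {\it rung}. The $j$-th rung completes a square $f_j$ and separates it from $f_{j+1}$. Apart from the rungs numbered $j-1$ and $j$, all edges of $f_j$ lie in $R_0$ or in the path. Thus $f_1,f_2,\dots$ is a corridor between the turns of the spiral. Since at most $2k$ rows and columns are added, the $j$-th rung belongs to a vertex $v_i$ with $i\le j+2k$.

Put
$$L_0=\max(t,0)+1+B+2k,\qquad L=L_0+\beta+\Delta+p+B .$$
Then $L=(m+|t|)/2+O(B)$, with a constant depending only on $\delta$. Remove rows and columns from $R$, in the reverse cyclic order, until the spiral they form has at least $L$ vertices. It has fewer than $L+k$. By \eqref{gain}, if the new constant $K$ is large enough, the remaining rectangle $R_0$ can be cut into consecutive vertical strips $R_1\ni v_0,R_2,\dots,R_p$ such that the induction hypothesis applies to each pair $F_i,R_i$. Our paths are the spiral and the paths given for these strips. Their ends and corners lie on a number of lines bounded in terms of $\delta$ and the old $K$.

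\medskip
{\it Step 3. Rebuilding the forest.} Group the vertices of the spiral along the edges which are not negative. Group the squares $f_j$ across the inner rungs which are not positive. Each grouping loses at most $B$ cells, and from now on we count grouped cells. The first $j$ squares can be closed as soon as the cluster contains $R_0$ and the first $j+B+2k$ vertices of the spiral.

Build $F_1$ on $R_1$, and absorb the first $L_0$ vertices of the spiral by (c). Then undo the removals of Step 1 in reverse order, using vertices and squares of the spiral consecutively.

A postponed forest $F_i$ is built on $R_i$ and joined to $R_{i-1}$ by (b). The squares between the two strips are then closed by (e). All postponed forests come before any white forest, so $R_0$ is complete before a rung is used.

In case (I), a black forest is added by (f) and (b), a black root or a pair by (c), and a white forest by (g).

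In case (II), consider a maximal run of black steps. There are at most $p$ runs. The forests before its first root and after its last root are added by (f) and (b), as are all its forests if it has no root. The first root is added by (c). Everything after it, up to the last root, is added by one application of (d). The run uses one vertex for each leaf, and at most one more. Each root removed in the first stage is restored immediately after a white forest, because $F$ is reduced. We add the two together by the second option of (g). The other white forests are added by the first option.

In both cases at most $L_0+\beta+\Delta+p=L-B$ vertices are used. The counter was at least $-1$ during the first stage. Therefore, after any white forest is restored, the white size restored so far exceeds the black size restored so far by at most $t+1$. By the choice of $L_0$, the corridor needed for this forest can be closed.

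Finally, absorb the unused vertices by (c) and close the unused squares in order by (e). Now $R$ is a cluster carrying $F$.
\end{proof}

It remains to choose $q$.

\begin{lm}\label{signs}
For any $K\ge2$ and $b>0$ there is $d$ with the following property for all large $k$. Given disjoint paths in $\Gamma$ whose ends and corners lie on $K$ lines, there is a polynomial $q$ of degree at most $2d$ for which at most $bk^2$ of their vertices are not regular.
\end{lm}

\begin{proof}
Divide the $(\theta,\varphi)$-square $[0,\pi]^2$ into $M^2$ equal closed boxes. Discard the $O(KM)$ boxes meeting the lines. The paths cross each remaining box in straight segments. These are parallel, since otherwise two of them would share a vertex. Give the box the sign $-$ if the segments are vertical, and $+$ otherwise.

Shrink each box about its center by the factor $1-1/M$. By Weierstrass' theorem some polynomial $q(x,y)$ has the prescribed sign on every shrunken box. There are finitely many sign patterns, so its degree is bounded in terms of $M$. By \eqref{sigma}, a vertex of the paths is regular if it lies in a remaining shrunken box at distance at least $\pi/k$ from its boundary. For $k\ge M^2$ the number of other vertices is $O(Kk^2/M)$. Take $M$ large.
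\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{P2}}]
Choose $\alpha>1/2$ with $\alpha(2-\delta)<1$, take $K$ from Lemma~\ref{pack}, and choose $b>0$ with $\alpha(2-\delta)+Kb\le1$. Take $d$ from Lemma~\ref{signs}. For large $k$ and $|F|\le(2-\delta)k^2$, Lemma~\ref{pack} applies with $R=\Gamma$ and $B=\lfloor bk^2\rfloor$. Lemma~\ref{signs} provides $q$ for the resulting paths. Hence $\Gamma$ can be made a cluster carrying $F$, which is the required scheme. Blocks were used only in case (II), and doubled contours only in case (I).

If $F$ has at most $k^2$ nodes, use the construction for $\alpha=1$ in case (I) without grouping. It imposes no condition on the signs of the edges, so we can take $d=0$ and $q=0$.
\end{proof}

\end{document}
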